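\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Miller}{{\mathbb M}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\stem}{\operatorname{\mathsf{stem}}}
\newcommand{\cf}{\operatorname{\mathsf{cf}}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Strongly meager sets in the Laver and Miller models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski and Shelah that
strongly meager sets have size at most $\aleph_1$ in Laver's model, in
Miller's model, and after an iteration of good forcing notions.
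\end{abstract}
\maketitle

\section{Introduction}
A real is an element of the group $2^\omega$, with coordinatewise addition
modulo $2$ and Haar measure $\mu$. Borel sets are reinterpreted in generic
extensions through their codes. In forcing, $q\geq p$ means that $q$ is
stronger than $p$.

\begin{definition}[Prikry]
A set $X\subseteq 2^\omega$ is strongly meager if $X+H\neq 2^\omega$
whenever $\mu(H)=0$.
\end{definition}

All iterations $\{\P_\alpha,\dot\Q_\alpha:\alpha<\delta\}$ have countable
support and proper iterands, and $\V_\alpha$ stands for $\V[G_\alpha]$. In
an \emph{$\omega_2$-iteration} the length is $\omega_2$, the limit is
$\aleph_2$-cc, and $\CH$ holds in $\V_\alpha$ for all $\alpha<\omega_2$.
These are the customary conventions, and the reflection argument of
\cite{BS} depends on them too. They hold if $\V\models\CH$ and the iterands
have size at most continuum. We will prove the following.

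\begin{theorem}\label{main}
Suppose that in an $\omega_2$-iteration either
\begin{enumerate}
\item all iterands have the Laver property, and $\dot\Q_\alpha$ is Laver
forcing whenever $\cf(\alpha)=\omega_1$, or
\item all iterands are good (Definition \ref{good}); Miller forcing is an
example.
\end{enumerate}
Then in $\V_{\omega_2}$ every strongly meager set has size at most
$\aleph_1$. In particular, neither Laver's model nor Miller's model has a
strongly meager set of size $2^{\aleph_0}=\aleph_2$.
\end{theorem}

Part (2) and the assertion about the two models are the main results of
Bartoszy\'nski and Shelah \cite[Theorem 24 and Section 4]{BS}. References to
\cite{BS} are to the arXiv version; we have not compared it with the printed
one. The plan there is to preserve goodness along the iteration and to
verify it for the tree forcings, using limit reals, a rank function, fronts
and a fusion over a countable model.

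The main simplification is in Laver's model. We show that one Laver real
does all the work, provided that the rest of the iteration has the Laver
property. The argument needs no special preservation theorem, no countable
models and no ranks, and it is complete at the end of Section \ref{laver}.
It also closes a gap, since Laver forcing is in fact not good
(Lemma \ref{notgood}).

For part (2) we shorten the method of \cite{BS} rather than replace it. A
single density lemma, valid for every forcing notion, gives both the limit
step of the iteration and the goodness of Miller forcing. No analysis of
names on Miller trees is required.

We use two basic facts about iterations (see \cite{Ab,BJ}). If
$\cf(\alpha)>\omega$, then each real of $\V_\alpha$ lies in some $\V_\beta$
with $\beta<\alpha$. In $\V_\alpha$, the quotient
$\P_\delta/G_\alpha=\{p\in\P_\delta:p\rest\alpha\in G_\alpha\}$ is
equivalent to the countable support iteration of the remaining iterands.

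\section{Translations of small sets}
The next definition and lemma come from \cite[Section 3]{BS}.

\begin{definition}
A forcing notion has property $P_{\mathcal N}$ if, whenever
$p\forces\dot x\in 2^\omega\setminus\V$, there is a null $G_\delta$ set $H$
such that for each $z\in 2^\omega$ some $q\geq p$ forces $\dot x\in H+z$.
\end{definition}

\begin{lemma}\label{reflect}
Suppose that in an $\omega_2$-iteration $\P_{\omega_2}/G_\alpha$ is forced
to have property $P_{\mathcal N}$ whenever $\cf(\alpha)=\omega_1$. Then in
$\V_{\omega_2}$ every strongly meager set has size at most $\aleph_1$.
\end{lemma}
\begin{proof}
Let $\dot X$ be forced to be strongly meager. For $\beta<\omega_2$ fix
$\aleph_1$ many $\P_\beta$-names that list the null $G_\delta$ sets of
$\V_\beta$. For each of these names $\dot H$ choose a name $\dot z$ for a
real with $\forces\dot z\notin\dot X+\dot H$. By the chain condition we may
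take all these $\dot z$ to be $\P_{f(\beta)}$-names, where
$f(\beta)<\omega_2$. Let $\alpha<\omega_2$ be closed under $f$ and of
cofinality $\omega_1$.

Work in $\V_\alpha$. For each null $G_\delta$ set $H$ there is a real $z_H$
such that the quotient forces $z_H\notin\dot X+H$, that is,
$\dot X\cap(H+z_H)=\emptyset$. By $P_{\mathcal N}$, no condition can force
$\dot x\in\dot X\setminus\V_\alpha$ for any name $\dot x$. So
$X\subseteq\V_\alpha$, and $\V_\alpha$ has only $\aleph_1$ reals.
\end{proof}

Our null sets will come from the lemma below. For $k=1$ it is the form of
Lorentz's theorem \cite{Lo} found in \cite{EKM}. The method, a random choice
followed by a correction, is standard.

\begin{lemma}\label{cover}
Let $k\geq1$ and $0<\varepsilon<1$. Suppose that each of the sets
$E_i\subseteq2^\omega$, $i\in\omega$, has at most $k$ elements, and that no
real lies in $E_i$ for infinitely many $i$. Then there are
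\begin{enumerate}
\item a clopen set $C$ with $\mu(C)<\varepsilon$, every translate of which
includes some $E_i$,
\item an open set $O$ with $\mu(O)<\varepsilon$, every translate of which
includes $E_i$ for infinitely many $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\eta=\varepsilon/2$ and take $M$ with $k(1-\eta^k)^M<\eta$. Each
$E_i$ meets only finitely many of the others, so we may assume that
$E_0,\dots,E_{M-1}$ are pairwise disjoint. Choose $l$ so that their elements
have distinct restrictions to $l$, and regard these $M$ sets as subsets of
the finite group $2^l$.

Form $A\subseteq2^l$ by taking each point independently with probability
$\eta$. Let $B$ be the set of $z\in2^l$ such that $E_i+z\not\subseteq A$ for
all $i<M$. By disjointness, a given $z$ lies in $B$ with probability at most
$(1-\eta^k)^M$. Every translate of
$$C=A\cup(B+E_0)$$
includes some $E_i$, and the expected value of $|C|/2^l$ is at most
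$\eta+k(1-\eta^k)^M<\varepsilon$. Some outcome therefore defines the
required clopen set.

(2) For each $m$ apply (1) to $\langle E_i:i\geq m\rangle$ and
$\varepsilon2^{-m-1}$, and take the union.
\end{proof}

Given a name $\dot x$ for a real, let $K(p)$ be the smallest closed set such
that $p\forces\dot x\in K(p)$. It is what remains after removing the basic
clopen sets that $p$ forces $\dot x$ to avoid. Thus
$\emptyset\neq K(q)\subseteq K(p)$ for $q\geq p$.

\section{Laver forcing}\label{laver}
Laver forcing $\L$ consists of the trees $T\subseteq\omega^{<\omega}$ with a
stem such that every node in $T^+=\{s\in T:\stem(T)\subseteq s\}$ has
infinitely many immediate successors. Subtrees are stronger, and $T_s$ is
the tree of nodes of $T$ comparable with $s$.

A forcing notion has the \emph{Laver property} if, for each ground model
sequence of finite sets $A_n$ and each $f\in\prod_nA_n$ in the extension,
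there is a ground model sequence of sets $B_n\subseteq A_n$ with
$|B_n|\leq2^n$ and $f(n)\in B_n$ for all $n$. We need two classical facts
(\cite{La}, \cite[Sections 6.3 and 7.3]{BJ}).
\begin{itemize}
\item (Pure decision.) If $A$ is finite and $T\forces\dot a\in A$, then some
$S\geq T$ with the same stem decides $\dot a$.
\item $\L$ is proper and has the Laver property, and countable support
iterations of proper forcing notions preserve the Laver property.
\end{itemize}

Finite sets like those in the next lemma were introduced by Laver
\cite[Lemma 14]{La}, and Miller and Tsaban \cite{MT} used them to bound the
size of other special sets. Treating the tail of the iteration through the
Laver property is familiar from proofs of the consistency of the Borel
Conjecture \cite[Section 8.3]{BJ}. What matters here is that clauses (1) and
(2) are the hypotheses of Lemma \ref{cover}.

\begin{lemma}\label{approx}
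Suppose that $\L$ forces $\dot\Q$ to have the Laver property, and that
$\dot x$ is an $\L*\dot\Q$-name for a real. Every condition has an extension
$(T,\dot q)$ for which there are sets $U_s\subseteq2^\omega$, $s\in T^+$,
such that
\begin{enumerate}
\item $|U_s|\leq2^{|s|}$,
\item a real outside $U_s$ lies in $U_{s^\frown i}$ for only finitely many
$i$,
\item if $(S,\dot r)\geq(T,\dot q)$ and $O\supseteq U_{\stem(S)}$ is open,
then $(S,\dot r)$ does not force $\dot x\notin O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the Laver real. Apply the Laver property over $\V[g]$ to the
function $n\mapsto x\rest g(n)$. This gives an extension $(T,\dot q)$ of the
given condition and $\L$-names $\dot B_n$ for sets of at most $2^n$ binary
sequences of length $\dot g(n)$, such that
$$(T,\dot q)\forces\forall n\ \ \dot x\rest\dot g(n)\in\dot B_n.$$

Prune $T$ level by level, starting at the stem. At a node $s$ of length $n$,
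each $T_{s^\frown i}$ forces $\dot B_n\subseteq2^i$. Shrink it, keeping its
stem, so that it decides $\dot B_n$. Write the value as
$\{y_{i,j}\rest i:j<2^n\}$, where $y_{i,j}\in2^\omega$. By compactness we can
retain an infinite set of successors $s^\frown i$ along which
$\lim_iy_{i,j}$ exists for every $j<2^n$. Let $Y_s$ be the set of these
limits. Later steps remove no nodes of length $n+1$, so the result is a
Laver tree, which we again call $T$.

Put $K_s=K(T_s,\dot q)$ and $U_s=Y_s\cap K_s$. Then (1) holds. By
construction, every open set including $Y_s$ includes $K_{s^\frown i}$ for
all but finitely many $i$. Apply this to $O\cup(2^\omega\setminus K_s)$. As
$K_{s^\frown i}\subseteq K_s$, we get:
\begin{equation}\tag{$*$}
\text{if $O\supseteq U_s$ is open, then $K_{s^\frown i}\subseteq O$ for all
but finitely many $i$.}
\end{equation}
Since $U_{s^\frown i}\subseteq K_{s^\frown i}$, clause (2) follows by taking
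for $O$ the complement of a point. For (3), let $s=\stem(S)$ and use $(*)$
to find $s^\frown i\in S$ with $K_{s^\frown i}\subseteq O$. Then
$(S_{s^\frown i},\dot r)\forces\dot x\in O$.
\end{proof}

It is remarked in \cite{BS} that $\L$ itself has property $P_{\mathcal N}$,
a weaker result being due to Nowik and Weiss \cite{NW}. The obstacle noted
in \cite{BS} is that $P_{\mathcal N}$ might not be preserved by iteration.
The next theorem makes such a preservation result unnecessary.

\begin{theorem}\label{onestep}
If $\L$ forces $\dot\Q$ to have the Laver property, then $\L*\dot\Q$ has
property $P_{\mathcal N}$.
\end{theorem}
\begin{proof}
Let $p\forces\dot x\in2^\omega\setminus\V$, and take $(T,\dot q)\geq p$ and
the sets $U_s$ from Lemma \ref{approx}. For each $s\in T^+$ apply
Lemma \ref{cover}(2) to the sets $U_{s^\frown i}\setminus U_s$ to get an
open set $O_s$. Choose the measures so that
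$\sum_{s\in T^+}\mu(O_s)<\infty$. Then
$$H=\bigcap_m\bigcup_{|s|\geq m}O_s$$
is null. Fix $z\in2^\omega$. Every $s\in T^+$ has infinitely many successors
$s^\frown i$ with
\begin{equation}\tag{$**$}
U_{s^\frown i}\subseteq U_s\cup(O_s+z).
\end{equation}
Keeping only such successors gives a Laver tree $T^z\geq T$. We claim that
$(T^z,\dot q)\forces\dot x\in H+z$.

Otherwise, for some $m$, an extension $(S,\dot r)$ of $(T^z,\dot q)$ forces
$\dot x$ to avoid the open set $O=\bigcup_{|t|\geq m}(O_t+z)$. We may assume
that $s=\stem(S)$ has length at least $m$. Since $U_s$ is finite and
$\dot x$ is forced to be new, some $(S',\dot r')\geq(S,\dot r)$ forces
$\dot x$ to avoid a fixed clopen set $W\supseteq U_s$. Applying $(**)$ along
the path from $s$ to $\stem(S')$, we obtain
$$U_{\stem(S')}\subseteq U_s\cup O\subseteq W\cup O.$$
But $(S',\dot r')\forces\dot x\notin W\cup O$, contrary to
Lemma \ref{approx}(3).
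\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\cf(\alpha)=\omega_1$, then $\P_{\omega_2}/G_\alpha$ is equivalent to
$\L*\dot\Q$, where $\dot\Q$ has the Laver property. Apply
Theorem \ref{onestep} in $\V_\alpha$, and then Lemma \ref{reflect}.
\end{proof}

\section{Good forcings and Miller forcing}
In this section $N$ is a countable elementary submodel of $\HH(\chi)$, for a
sufficiently large regular $\chi$. For a sequence
$\CC=\langle C_n:n\in\omega\rangle$ of clopen sets put
$H_\CC=\bigcap_m\bigcup_{n>m}C_n$.

\begin{definition}[\cite{BS}]\label{good}
The sequence $\CC$ is big over $N$ if the sets $C_n$ depend on pairwise
disjoint finite sets of coordinates, $\mu(C_n)\leq2^{-n}$, and each infinite
set of reals $X\in N$ satisfies $X+C_n=2^\omega$ for infinitely many $n$.

Call $q\in\P$ $\CC$-generic over $N$ if it is $(N,\P)$-generic and forces
that
\begin{enumerate}
\item $\CC$ is big over $N[\dot G]$,
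\item $2^\omega\cap N[\dot G]\subseteq N\cup H_\CC$.
\end{enumerate}
A proper forcing notion $\P$ is good if, whenever $\P\in N$ and $\CC$ is big
over $N$, each $p\in\P\cap N$ has an extension that is $\CC$-generic over
$N$.
\end{definition}

As observed in \cite{BS}, big sequences exist. List the infinite sets of
reals in $N$ as $X_n$, each infinitely often. If $C_0,\dots,C_{n-1}$ depend
on coordinates below $l$, obtain $C_n$ from Lemma \ref{cover}(1), applied in
$2^{[l,\omega)}$ to the singletons of infinitely many distinct restrictions
of members of $X_n$. If $\CC$ is big over $N$, then $H_\CC$ is null, and
$\CC+z=\langle C_n+z:n\in\omega\rangle$ is big over $N$ for every real $z$.

A \emph{task} for $\P$ is a tuple $(D,\dot x,\dot X,m)\in N$, where
$D\subseteq\P$ is dense, $\dot x$ names a real, $\dot X$ names an infinite
set of reals, and $m\in\omega$. A condition \emph{meets} the task if it
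belongs to $D\cap N$ and forces
$$\dot x\in N\cup\bigcup_{n>m}C_n\qquad\text{and}\qquad
\exists n>m\ \ \dot X+C_n=2^\omega.$$
There are countably many tasks. If $q$ forces that each of them is met by a
member of $\dot G$, then $q$ is $\CC$-generic over $N$.

\begin{lemma}\label{dense}
Let $\P\in N$ be any forcing notion and let $\CC$ be big over $N$. Given a
task, every $p\in\P\cap N$ has an extension that meets it.
\end{lemma}
\begin{proof}
We extend $p$ three times within $N$. First consider the set $K(p)\in N$
associated with $\dot x$. If it is finite, extend $p$ to force $\dot x=y$
for some $y\in K(p)\subseteq N$. If it is infinite, then $0\in K(p)+C_n$ for
some $n>m$. Hence $K(p)$ meets the clopen set $C_n$, and we extend $p$ to
force $\dot x\in C_n$.

Next, working in $N$, take names $\dot y_i$, $i\in\omega$, for distinct
elements of $\dot X$. Choose $p\leq p_0\leq p_1\leq\cdots$ such that, for
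some $l_j\geq j$, the condition $p_j$ decides
$\dot y_0\rest l_j,\dots,\dot y_j\rest l_j$ and gives them distinct values.
These values determine distinct reals $y_i$, and
$Y=\{y_i:i\in\omega\}\in N$. So $Y+C_n=2^\omega$ for some $n>m$. Suppose
that $C_n$ depends on coordinates below $l$. For large $j$, the condition
$p_j$ forces that each of the finitely many sequences $y\rest l$, $y\in Y$,
extends to a member of $\dot X$. It then forces $\dot X+C_n=2^\omega$.
Finally, extend $p_j$ into $D\cap N$.
\end{proof}

Miller forcing $\Miller$ consists of the trees in $\omega^{<\omega}$ in
which every node extends to a node with infinitely many immediate
successors. As usual, we pass to the dense set of trees whose splitting
nodes all split infinitely. The following fusion is the known argument that
$\Miller$ is strongly proper in Shelah's sense, or has property $(\dagger)$
of Repov\v s and Zdomskyy. Haberl, Szewczak and Zdomskyy \cite{HSZ} use
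$(\dagger)$, together with further results of Zakrzewski and of
Bartoszy\'nski, to show that in Miller's model even perfectly meager sets
have size at most $\aleph_1$.

\begin{theorem}\label{miller}
Miller forcing is good.
\end{theorem}
\begin{proof}
Fix $N$, $\CC$ and $p\in\Miller\cap N$, and enumerate the tasks. Use
Lemma \ref{dense} to choose conditions $p_\sigma\in N$,
$\sigma\in\omega^{<\omega}$, such that
\begin{enumerate}
\item $p_\emptyset\geq p$, and $p_\sigma$ meets task number $|\sigma|$,
\item $p_{\sigma^\frown i}\geq(p_\sigma)_t$, where $t$ is the $i$-th
immediate successor of $\stem(p_\sigma)$ in $p_\sigma$.
\end{enumerate}
The stems of the $p_\sigma$ generate a Miller tree $q\geq p$, and
$q_{\stem(p_\sigma)}\geq p_\sigma$. For each $n$, every branch of $q$ passes
through $\stem(p_\sigma)$ for some $\sigma$ of length $n$. So $q$ forces
that every task is met by a member of $\dot G$.
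\end{proof}

To iterate, we insert Lemma \ref{dense} into the usual proof that properness
is preserved \cite[Lemma 2.8]{Ab}; compare \cite[Theorem 23]{BS}.

\begin{theorem}\label{iterate}
The limit $\P_\delta$ of an iteration of good forcing notions has property
$P_{\mathcal N}$.
\end{theorem}
\begin{proof}
Let $N$ contain the iteration and let $\CC$ be big over $N$. We prove the
following by induction on $\beta\in N\cap(\delta+1)$.

\smallskip
{\bf Claim.} Suppose that $\alpha\in N$, $\alpha\leq\beta$, that
$q\in\P_\alpha$ is $\CC$-generic over $N$, and that
$q\forces\dot p\in N\cap(\P_\beta/\dot G_\alpha)$. Then there is
$r\in\P_\beta$, $\CC$-generic over $N$, with $r\rest\alpha=q$ and
$r\forces\dot p\in\dot G_\beta$.

\smallskip
The case $\alpha=\beta$ is trivial, so let $\alpha<\beta$.

{\sc Successor step.} By the induction hypothesis we may assume that
$\beta=\alpha+1$. Since $q$ forces $\CC$ to be big over $N[\dot G_\alpha]$,
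we can let $r(\alpha)$ name an extension of $\dot p(\alpha)$ that is
$\CC$-generic over $N[\dot G_\alpha]$.

{\sc Limit step.} Take $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in
$N\cap\beta$, and list the tasks $(D_n,\dot x_n,\dot X_n,m_n)$ for
$\P_\beta$. Starting with $q_0=q$ and $\dot p_0=\dot p$, we define
$\CC$-generic conditions $q_n\in\P_{\alpha_n}$ and names $\dot p_n$ such
that $q_n\forces\dot p_n\in N\cap(\P_\beta/\dot G_{\alpha_n})$.

Suppose that $q_n\in G_{\alpha_n}$. Then $\CC$ is big over
$N[G_{\alpha_n}]$, and $N[G_{\alpha_n}]\cap\P_\beta=N\cap\P_\beta$. The
trace of $D_n$ on $\P_\beta/G_{\alpha_n}$ is dense. Apply Lemma \ref{dense}
to this quotient and the model $N[G_{\alpha_n}]$. We get a condition
$p_{n+1}\geq p_n$ of the quotient that lies in $D_n\cap N$ and forces
$$\dot x_n\in N[G_{\alpha_n}]\cup\bigcup_{j>m_n}C_j\qquad\text{and}\qquad
\exists j>m_n\ \ \dot X_n+C_j=2^\omega.$$
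The reals of $N[G_{\alpha_n}]$ lie in $N\cup H_\CC$, so $N[G_{\alpha_n}]$
may be replaced by $N$ in this formula. Let $\dot p_{n+1}$ be a
$\P_{\alpha_n}$-name for $p_{n+1}$. The induction hypothesis, applied to
$q_n$ and $\dot p_{n+1}\rest\alpha_{n+1}$, gives $q_{n+1}$ with
$q_{n+1}\rest\alpha_n=q_n$.

Let $r=\bigcup_nq_n$ and suppose that $r\in G_\beta$. The $p_n$ increase, so
$p_n\rest\alpha_j\in G_{\alpha_j}$ for all $n$ and $j$. The support of $p_n$
is included in $N\cap\beta\subseteq\sup_j\alpha_j$, and hence
$p_n\in G_\beta$. Thus $p\in G_\beta$, the filter $G_\beta$ meets every
$D_n\cap N$, and the requirements of all tasks hold in $\V_\beta$. This
proves the claim.

\smallskip
Now let $p\forces\dot x\in2^\omega\setminus\V$. Choose $N$ to contain $p$
and $\dot x$ as well, and let $\CC$ be big over $N$. Given a real $z$, apply
the claim to $\CC+z$, with $\alpha=0$ and $\beta=\delta$. The resulting $r$
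is compatible with $p$, and any common extension forces
$\dot x\in H_{\CC+z}=H_\CC+z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Theorem \ref{iterate} in $\V_\alpha$ to the rest of the iteration, and
then Lemma \ref{reflect}. By Theorem \ref{miller}, this covers Miller's
model.
\end{proof}

The last lemma is not used above. It shows that Laver's model does not fall
under part (2), contrary to \cite[Theorem 26]{BS}.

\begin{lemma}\label{notgood}
Laver forcing is not good.
\end{lemma}
\begin{proof}
Let $\CC$ be big over $N$, and choose $l_0<l_1<\cdots$ so that $C_n$ depends
on coordinates below $l_n$. Let $g$ be the Laver real and $e_i$ the
characteristic function of $\{i\}$. We have $g(j)\geq l_j$ for all large
$j$, so $X=\{e_{g(j)}:j\in\omega\}$ is an infinite set in $N[G]$. If $n$ is
large, then $e_{g(j)}+C_n=C_n$ for all $j\geq n$, and therefore
$\mu(X+C_n)\leq(n+1)2^{-n}<1$. So every condition forces that $\CC$ is not
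big over $N[\dot G]$.
\end{proof}

The step that fails in \cite{BS} is Basic Step II: the names
$e_{\dot g(j)}$ cannot be given distinct initial segments by extensions that
keep the stem. By Theorem \ref{onestep}, the conclusion about Laver's model
stands.

\begin{thebibliography}{9}
\bibitem{Ab} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory,
Springer, 2010, 333--394.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem{BS} T. Bartoszy\'nski and S. Shelah, \emph{Strongly meager sets of
size continuum}, Arch. Math. Logic \textbf{42} (2003), 769--779;
arXiv:math/0211023.

\bibitem{EKM} P. Erd\H os, K. Kunen and R. D. Mauldin, \emph{Some additive
properties of sets of real numbers}, Fund. Math. \textbf{113} (1981),
187--199.

\bibitem{HSZ} V. Haberl, P. Szewczak and L. Zdomskyy, \emph{Universally
meager sets in the Miller model and similar ones}, arXiv:2512.15490.

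\bibitem{La} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta
Math. \textbf{137} (1976), 151--169.

\bibitem{Lo} G. G. Lorentz, \emph{On a problem of additive number theory},
Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem{MT} A. W. Miller and B. Tsaban, \emph{Point-cofinite covers in the
Laver model}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321;
arXiv:0910.4063.

\bibitem{NW} A. Nowik and T. Weiss, \emph{Strongly meager sets of real
numbers and tree forcing notions}, Proc. Amer. Math. Soc. \textbf{130}
(2002), 1183--1187.
\end{thebibliography}
\end{document}
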